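\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[A uniform Skolem-Mahler-Lech theorem]{A Uniform Skolem-Mahler-Lech Theorem in Positive Characteristic with an Exponential Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\letters}{\renewcommand{\theenumi}{\alph{enumi}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\St}{\operatorname{St}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Fb}{\overline{\F}_p}
\newcommand{\ZZ}{{\mathcal Z}}

\begin{document}
\begin{abstract}
Derksen proved that the zero set of a linear recurrence sequence of order $d$ in characteristic $p$ is built from arithmetic progressions and finitely many $p$-nested sets, and he asked for uniform bounds. We show that it is the union of a periodic set and at most $74^d$ $p$-nested families, for every sequence, field and prime. Exponential growth cannot be avoided: over $\F_p(x)$ a finite zero set can have $2^{d-2}/(d-1)$ or more elements. We also show that an interval of length $N$ contains at most $(\log_pN+3d)^{d-2}/(d-2)!$ zeroes outside the periodic set. The constant $1/(d-2)!$ is best possible.
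\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $K$ be a field and let $\N=\{0,1,2,\dots\}$. In this paper a {\it $K$-recurrence sequence} is a map $a:\Z\to K$ for which there are $\gamma_0,\dots,\gamma_{d-1}\in K$ with $\gamma_0\neq0$ and
$$
a(n+d)=\gamma_{d-1}a(n+d-1)+\cdots+\gamma_0a(n),\qquad n\in\Z .
$$
The least possible $d$ is the {\it order} of $a$. For this $d$, the roots of $Y^d-\gamma_{d-1}Y^{d-1}-\cdots-\gamma_0$ are the {\it roots} of $a$. The sequence is {\it simple} if its roots are distinct, and {\it nondegenerate} if no quotient of two distinct roots is a root of unity. A sequence indexed by $\N$ that satisfies any linear recurrence of order $d$ agrees for $n\geq d$ with a sequence of the above kind of order $\leq d$. We write
$$
\ZZ(a)=\{n\in\Z\mid a(n)=0\},
$$
and we let $\ZZ_0(a)$ be the union of all progressions $m+l\Z$, $l\geq1$, that are contained in $\ZZ(a)$.

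In characteristic $0$, the Skolem-Mahler-Lech theorem says that $\ZZ(a)$ consists of finitely many points and progressions. Their number can be bounded in terms of $d$ alone, by work of Schmidt (see \cite{Schmidt,AV}). For characteristic $p>0$, Derksen introduced the {\it elementary $p$-nested sets of order $r$}. These are the infinite sets of the form
$$
\{c_0+c_1q^{k_1}+\cdots+c_rq^{k_r}\mid k_1,\dots,k_r\in\N\}\cap\N ,
$$
where $q>1$ is a power of $p$, the numbers $(q-1)c_i$ and $c_0+\cdots+c_r$ are integers, and $c_1,\dots,c_r\neq0$.

\begin{theorem}[{Derksen \cite[Theorem 1.8]{D}}]\label{thmD}
If $K$ has characteristic $p>0$ and $a$ is a $K$-recurrence sequence of order $d$, then $\ZZ(a)\cap\N$ differs by a finite set from a finite union of arithmetic progressions and elementary $p$-nested sets of order $\leq d-2$.
\end{theorem}

Related structure theorems are due to Masser \cite{Masser} and to Moosa and Scanlon \cite{MS}. Theorem~\ref{thmD} has since been generalized to unit equations and sums of recurrences by Derksen and Masser \cite{DM1,DM2}, and to rings of any positive characteristic by Dong and Shafrir (see \cite{DS}). Adamczewski and Bell \cite{AB} treated algebraic power series by means of automata. These generalizations are effective, but they do not bound the number of pieces in terms of the order. The question of uniform bounds is the first open problem in \cite[\S10]{D}, and it is mentioned again in \cite[\S1]{DM1}. The closest earlier results concern the equation $ax+by=1$ in a group of finite rank, which corresponds to simple sequences of order $3$. Here Voloch \cite{V} gave a bound in terms of $p$ and the rank, and Koymans and Pagano \cite{KP1} removed the dependence on $p$. In \cite{KP2} they also counted solutions of $x+y+z=1$ in $S$-units of a global function field.

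Two points need care in a uniform statement. First, the zeroes have to be counted in $\Z$ and not in $\N$.

\begin{example}\label{exN}
The sequence $b(n)=(x+1)^n-x^n-1$ over $\F_p(x)$ has zero set $\{1,p,p^2,\dots\}$. So $a(n)=b(p^h-n)$ has order $3$ and has exactly $h+1$ zeroes in $\N$. They belong to a single infinite family of zeroes in $\Z$.
\end{example}

Second, the number of {\it elementary} sets is unbounded for fixed $d$, because one congruence between the exponents $k_i$ can break such a set into arbitrarily many (Example~\ref{exelem}). We therefore allow congruence conditions.

\begin{definition}
A {\it $p$-nested family of order $r\geq 0$} is a subset of $\Z$ of the form
$$
\{c_0+c_1p^{k_1}+\cdots+c_rp^{k_r}\mid (k_1,\dots,k_r)\in P\},
$$
where $c_0\in\Q$, $c_1,\dots,c_r\in\Q\setminus\{0\}$, and $P\subseteq\N^r$ is a nonempty union of residue classes modulo some positive integer $\nu$.
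\end{definition}

A family of order $0$ is a single integer, and a family of positive order is infinite. Here is our main result.

\begin{theorem}\label{thmmain}
Let $K$ be a field of characteristic $p>0$ and let $a$ be a $K$-recurrence sequence of order $d\geq2$. Then $\ZZ_0(a)$ is periodic, and $\ZZ(a)$ is the union of $\ZZ_0(a)$ and at most $74^d$ $p$-nested families of order $\leq d-2$. If $a$ is simple and nondegenerate, then $\ZZ_0(a)=\emptyset$.
\end{theorem}

There is no exceptional finite set, and the bound does not depend on $p$ or on $K$. Splitting each $P$ into residue classes and taking $q=p^\nu$ gives back Theorem~\ref{thmD}, which our proof does not use.

The next theorem answers Derksen's question in the form that Example~\ref{exN} leaves open. It also shows that Theorem~\ref{thmmain} is optimal apart from the value of the base, which cannot be less than $2$. Let $\mu_K(d)$ be the supremum of $|\ZZ(a)|$ over all $K$-recurrence sequences of order $\leq d$ with a finite zero set. If $K$ is algebraic over $\F_p$, then all recurrence sequences are periodic and $\mu_K(d)=0$.

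\begin{theorem}\label{thmmu}
If $K$ has characteristic $p>0$ and is not algebraic over $\F_p$, then for all $d\geq2$
$$
\frac{2^{d-2}}{d-1}\leq\binom{d-2}{\lfloor d/2\rfloor-1}\leq\mu_K(d)\leq74^d .
$$
\end{theorem}

Derksen deduced from Theorem~\ref{thmD} that, in the absence of progressions, an interval of length $N$ contains $O((\log N)^{d-2})$ zeroes \cite[Corollary 1.11]{D}. The implied constant depends on the sequence. We obtain a uniform estimate with the best leading term.

\begin{theorem}\label{thmdensity}
Let $K$, $a$ and $d$ be as in Theorem~\ref{thmmain}, and let $h\in\N$. Among any $p^h$ consecutive integers, at most
$$
\binom{h+3d-3}{d-2}
$$
lie in $\ZZ(a)\setminus\ZZ_0(a)$. If $p\geq d$, there is a simple nondegenerate $\F_p(x)$-recurrence sequence of order $d$ that has at least $\binom{h+d-2}{d-2}$ zeroes in $[0,p^h)$ for every $h$.
\end{theorem}

In particular, $N$ consecutive integers contain at most $(\log_pN+3d)^{d-2}/(d-2)!$ elements of $\ZZ(a)\setminus\ZZ_0(a)$.

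The idea of the proof is as follows. To a zero $n$ we attach the smallest subspace defined over $\Fb$ that contains the vector of terms of $a(n)$. As in \cite{Masser,D,DM1}, we approach it through the fields of $p^j$-th powers, one digit of $n$ at a time. The new feature is that the intermediate subspaces are kept as coordinatewise products, and a factor is changed only when this is forced. The changes are recorded in a forest. Kneser's theorem for products of subspaces, due to Mirandola and Z\'emor \cite{MZ}, shows that this forest has size less than $2d$. A Wronskian estimate bounds the number of choices at each vertex independently of $p$.

\section{Preliminaries}\label{secprelim}
From now on $K$ has characteristic $p>0$. We write $v$ for the $p$-adic valuation on $\Q$. For $b,c\in\Q$ and $j\in\Z$, the congruence $b\equiv c\bmod p^j$ means that $v(b-c)\geq j$.

The first lemma lets us treat multiple roots and roots of unity together.

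\begin{lemma}\label{lemform}
Let $a$ have order $d\geq 2$ and put $e=\lceil\log_2d\rceil$. We can write
$$
a(n)=\sum_{i=1}^{d'}u_i(n)y_i(n),\qquad y_i(n)=\theta_i\rho_i^n,
$$
with $d'\leq d$ and $\theta_i,\rho_i\in\overline K^\times$, in such a way that
\begin{enumerate}
\letters
\item the $u_i:\Z\to\Fb$ have a common period $Mp^e$ with $p\nmid M$;
\item $\rho_i/\rho_j\in\Fb$ only if $\rho_i=\rho_j$;
\item the $\theta_i$ that belong to one value of $\rho_i$ are linearly independent over $\Fb$.
\end{enumerate}
If $a$ is simple and nondegenerate, we can take all $u_i=1$.
\end{lemma}
\begin{proof}
The sequence $a$ is a sum of at most $d$ terms $\theta\binom nj\rho^n$, where $\rho$ is a root and $j<d$. Group the terms by the class of $\rho$ modulo $\Fb^\times$. In each group, choose one of the roots and an $\Fb$-basis of the span of the coefficients $\theta$. This gives (b) and (c), and each $u_i$ is an $\Fb$-linear combination of functions $\binom nj\zeta^n$ with $\zeta\in\Fb^\times$. Since $j<p^e$, the function $\binom nj\bmod p$ has period $p^e$. In the simple nondegenerate case each group is a single term with $j=0$.
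\end{proof}

Let $L_0$ be the separable closure of $E_0=\Fb(\theta_1,\rho_1,\dots,\theta_{d'},\rho_{d'})$ in $\overline K$, and let $\Omega$ be its algebraic closure. Put
$$
L_j=\{\xi^{p^j}\mid\xi\in L_0\}\quad(j\in\Z),\qquad L_\infty=\Fb .
$$
The $L_j$ form a decreasing chain of separably closed fields with union $\Omega$. Since $\Omega^\times$ is divisible, for $\xi\in\Omega^\times$ the map $n\mapsto\xi^n$ extends to a homomorphism $\Q\to\Omega^\times$, $b\mapsto\xi^b$. The next lemma holds for any such extension.

\begin{lemma}\label{lemfields}
Let $\xi\in L_0^\times$.
\begin{enumerate}
\letters
\item $\bigcap_{j\in\Z}L_j=L_\infty$.
\item If $v(b)\geq j$, then $\xi^b\in L_j$. The converse holds if $\xi\notin L_1$.
\item Let $\xi\notin L_1$ and $w\in\Omega^\times$. If $b_0,b_1,\ldots\in\Q$ satisfy $w\xi^{b_j}\in L_j$ for all $j$, then there is a $b\in\Q$ with $b\equiv b_j\bmod p^j$ for all $j$.
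\end{enumerate}
\end{lemma}
\begin{proof}
Let $E\subseteq L_0$ be a finite extension of $E_0$. As $L_0$ is separable over $E$, each element of $E\cap L_j$ with $j\geq0$ is a $p^j$-th power in $E$. If $\xi\in E\setminus\Fb$, there is a valuation $\omega:E^\times\to\Z$ with $\omega(\xi)\neq0$: complete $\xi$ to a transcendence basis and extend the $\xi$-adic valuation. This proves (a).

If $p\nmid s$, then an element of $\Omega^\times$ lies in $L_j$ if and only if its $s$-th power does. So for $b\neq0$ we have $\xi^b\in L_j$ if and only if $\xi\in L_{j-v(b)}$. This proves (b).

In (c), part (b) gives $b_l\equiv b_j\bmod p^j$ for $l\geq j$. After replacing $w$ by $w\xi^{b_0}$ and changing $b_j$ modulo $p^j$, we may assume that $w\in L_0$ and that all $b_j$ are integers. Take $E$ containing $\xi$ and $w$. Then $p^j$ divides $\omega(w)+b_j\omega(\xi)$. So the $b_j$ converge $p$-adically to $b=-\omega(w)/\omega(\xi)$.
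\end{proof}

Call $I\subseteq\{1,\dots,d'\}$ {\it mixed} if the $\rho_i$ with $i\in I$ are not all equal. By Lemma~\ref{lemform}(c), $I$ is mixed whenever the $y_i(n)$, $i\in I$, are linearly dependent over $\Fb$ for some $n$. For each mixed set $I$, fix $i_0\in I$. By Lemmas~\ref{lemform}(b) and \ref{lemfields}(a), there is a largest $\kappa\in\N$ with $\rho_i/\rho_{i_0}\in L_\kappa$ for all $i\in I$. We define the {\it normalization at $I$} by
\begin{equation}\label{eqnorm}
(\alpha_i,\beta_i)=
\begin{cases}
\big((\rho_i/\rho_{i_0})^{1/p^\kappa},\ \theta_i^{1/p^\kappa}\big)&\text{if }i\in I,\\
(\rho_i,\theta_i)&\text{if }i\notin I.
\end{cases}
\end{equation}
Then all $\alpha_i$ lie in $L_0$, and $\alpha_{i_1}/\alpha_{i_0}\notin L_1$ for some $i_1\in I$. For $\lambda_i\in\Fb$ and $n\in\Z$ we have
\begin{equation}\label{eqrel}
\sum_{i\in I}\lambda_iy_i(n)=0\iff\sum_{i\in I}\lambda_i^{1/p^\kappa}\beta_i\alpha_i^n=0 .
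\end{equation}

For a finite set $J$, we view $\Omega^J$ as an algebra under coordinatewise multiplication. If $U,V\subseteq\Omega^J$ are subspaces, then $UV$ is the span of all products, and $U|_I$ is the projection of $U$ to $\Omega^I$ for $I\subseteq J$. The stabilizer
$$
\St(U)=\{w\in\Omega^J\mid wU\subseteq U\}
$$
is a subalgebra containing $1$. It therefore consists of the vectors that are constant on the blocks of some partition of $J$. We call these blocks the {\it components} of $U$, and we call $U$ {\it connected} if there is only one. The space $U$ is the direct sum of its projections to the components, and these projections are connected. Clearly $\St(U)\subseteq\St(UV)$. A connected subspace is proper if $|J|\geq2$.

\begin{theorem}[{Mirandola and Z\'emor \cite[Theorem 3.3]{MZ}}]\label{thmkneser}
For nonzero subspaces $U,V\subseteq\Omega^J$ we have
$$
\dim UV\geq\dim U+\dim V-\dim\St(UV).
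$$
\end{theorem}

\section{Examples with many zeroes}
The following construction is a case of \cite[Proposition 3.1]{D}, apart from the statement about the value $1$. Similar sums are used in \cite{CGSZ}. Let $f\in\F_p[Y]$ be monic and separable of degree $l\geq1$, with all roots in $\F_q$. Put
$$
b_f(n)=\sum_{f(c)=0}\frac{(x+c)^n}{f'(c)} .
$$
This sequence is simple and nondegenerate of order $l$. Its values are Galois invariant, so they lie in $\F_p(x)$. The value $b_f(n)$ is a polynomial if and only if $n\geq0$.

\begin{lemma}\label{lembf}
Let $n=q^{k_1}+\cdots+q^{k_s}$ with $s\geq 0$ and $k_i\in\N$. Then $b_f(n)=0$ if $s\leq l-2$, and $b_f(n)=1$ if $s=l-1$.
\end{lemma}
\begin{proof}
For $c\in\F_q$ we have $(x+c)^n=Q(c)$, where $Q(Y)=\prod_i(x^{q^{k_i}}+Y)$. If $s<l$, then by Lagrange interpolation $\sum_cQ(c)/f'(c)$ is the coefficient of $Y^{l-1}$ in $Q$.
\end{proof}

We get a large finite zero set by running two such sequences in opposite directions.

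\begin{proposition}\label{proplower}
For all $p$ and all $d\geq2$ there is a simple nondegenerate $\F_p(x)$-recurrence sequence of order $d$ whose zero set is finite and has at least $\binom{d-2}{\lfloor d/2\rfloor-1}$ elements.
\end{proposition}
\begin{proof}
Let $l=\lfloor d/2\rfloor$. Choose monic separable $f,g\in\F_p[Y]$ of degrees $l$ and $d-l$, and a field $\F_q$ over which both split. Let $B=\sum_{0\leq k<d-2}q^k$ and
$$
a(n)=b_f(n)-b_g(B-n).
$$
The roots are the $x+c$ with $f(c)=0$ and the $(x+c)^{-1}$ with $g(c)=0$, so $a$ is simple and nondegenerate of order $d$. If $n<0$ or $n>B$, then exactly one of $b_f(n)$ and $b_g(B-n)$ is a polynomial, so $a(n)\neq0$. If $n$ is the sum of $l-1$ of the $d-2$ terms of $B$, then $B-n$ is the sum of the other $d-l-1$ terms. Lemma~\ref{lembf} then gives $a(n)=1-1=0$.
\end{proof}

\begin{example}\label{exdense}
If $p\geq d$, take $f$ of degree $d$ with distinct roots in $\F_p$. Then $b_f$ vanishes at every $n\in\N$ whose digits in base $p$ have sum $\leq d-2$. There are $\binom{h+d-2}{d-2}$ such integers in $[0,p^h)$. This proves the second assertion of Theorem~\ref{thmdensity}.
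\end{example}

The last two examples show that Theorem~\ref{thmmain} becomes false if families are replaced by elementary sets, or fields by $\F_p$-algebras.

\begin{example}\label{exelem}
By \cite[Proposition 3.2]{D}, there is a simple nondegenerate sequence $b$ of order $7$ whose zeroes in $\N$ are the numbers $p^k$ and $p^k+p^l$. Let $h\geq1$ and $a(n)=b((p^h+1)n)$. Multiplication by $p^h+1$ maps $\ZZ(a)\cap\N$ onto
$$
X=\{p^k+p^l\mid k-l\equiv h\bmod 2h\}.
$$
For $0\leq i<h$, let $X_i$ be the part of $X$ with $k\equiv i\bmod h$.

Suppose that an elementary $p$-nested set $S$ of order $r\geq2$, say with $c_r>0$, lies in $X$ up to a finite set. Letting $k_r\to\infty$ and taking $p$-adic limits, we see that $c_0+\sum_{0<i<r}c_iq^{k_i}$ is always $0$ or a power of $p$. Letting $k_{r-1}\to\infty$ next, we find that $r=2$, that $c_0=0$, and that $c_1$ is a power of $p$. Since $c_1+c_2q^{k_2}\in X$ for all large $k_2$, it follows that $c_2$ is a power of $p$ and $q$ is a power of $p^{2h}$. So $S$ meets only one $X_i$.

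Each $X_i$ has $\gg t^2$ elements below $p^t$ as $t\to\infty$, while a set of order $1$ has $O(t)$. Hence Theorem~\ref{thmD} needs at least $h$ elementary sets for $a$.
\end{example}

\begin{example}
Let $M_1,\dots,M_h>1$ be pairwise coprime and prime to $p$, let $M$ be their product, and let $\zeta_i\in\Fb^\times$ have order $M_i$. The sequence with coordinates $(\zeta_i^n-1)(x^n-x^{M/M_i})$, $1\leq i\leq h$, satisfies a recurrence of order $4$ over the ring $\Fb(x)^h$. Its zero set is $M\Z\cup\{M/M_1,\dots,M/M_h\}$. Each element of a $p$-nested family of positive order is congruent modulo $M$ to infinitely many others. So $h$ families of order $0$ are needed.
\end{example}

\section{Frobenius hulls}\label{sechulls}
Let $F:\Omega^J\to\Omega^J$ be the bijection that raises each coordinate to the $p$-th power. A subspace is {\it defined over $L_j$} if it has a basis in $L_j^J$. Equivalently, its basis in reduced row echelon form lies in $L_j^J$, or it is cut out by linear equations over $L_j$.

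\begin{definition}
For $j\in\Z\cup\{\infty\}$, the {\it hull} $H_j(U)$ of a subspace or vector $U$ is the smallest subspace that is defined over $L_j$ and contains $U$.
\end{definition}

For a vector $y$, the space $H_\infty(y)$ is cut out by the $\Fb$-linear relations between the coordinates of $y$. We have $H_l(H_j(U))=H_l(U)$ for $l\geq j$, and $FH_j(U)=H_{j+1}(FU)$.

\begin{lemma}\label{lemhull}
Let $U,V\subseteq\Omega^J$ be subspaces.
\begin{enumerate}
\letters
\item If $V$ is defined over $L_j$, then $H_j(UV)=H_j(U)V$.
\item We have $\St(U)\subseteq\St(H_j(U))$, and $H_j(U)|_I=H_j(U|_I)$ for $I\subseteq J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The space $H_j(U)V$ is defined over $L_j$ and contains $UV$. The space $\{w\mid wV\subseteq H_j(UV)\}$ is defined over $L_j$ and contains $U$. These two facts give the two inclusions.

(b) Apply (a) with $V$ spanned by the indicator vector of a component of $U$, or of $I$.
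\end{proof}

Until the end of Section~\ref{sectrees} we work with finite sets $I\subseteq J$ and a vector $\alpha\in(L_0^\times)^J$ such that
\begin{equation}\label{eqx}
x:=\alpha_{i_1}/\alpha_{i_0}\notin L_1\quad\text{for some }i_0,i_1\in I .
\end{equation}
We fix a homomorphism $b\mapsto\alpha^b$ from $\Q$ to $(\Omega^\times)^J$ with $\alpha^1=\alpha$. Then $F(\alpha^b)=\alpha^{pb}$.

A subspace $W\subseteq\Omega^J$ is {\it admissible} if $W|_I$ is connected. This property is unchanged by $F^{\pm1}$ and by multiplication with an invertible vector. If $WV$ or $H_j(W)$ is admissible, then so is $W$.

\begin{lemma}\label{lemcentre}
Let $W$ be admissible, and for $j\in\Z\cup\{\infty\}$ put
$$
C_j=\{c\in\Q\mid\alpha^cW\text{ is defined over }L_j\}.
$$
For $j\in\Z$, the set $C_j$ is empty or is one class modulo $p^j$. The set $C_\infty$ has at most one element. There is a largest $j\in\Z\cup\{\infty\}$ with $C_j\neq\emptyset$.
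\end{lemma}
\begin{proof}
Write $i\sim i'$ if $\alpha_{i'}/\alpha_i\in L_1$. Consider the basis of $W$ in reduced row echelon form. If each row were supported on one equivalence class, then the indicator vector of the class of $i_0$ would stabilize $W$. This is impossible, since $W|_I$ is connected and $i_0\not\sim i_1$. So some row, with pivot in column $i$, has an entry $w\neq0$ in a column $i'$ for which $\xi=\alpha_{i'}/\alpha_i\notin L_1$.

The corresponding entry for $\alpha^cW$ is $w\xi^c$. By Lemma~\ref{lemfields}(b), any two elements of $C_j$ are congruent modulo $p^j$, and $C_j$ is a union of classes modulo $p^j$. We have $0\in C_j$ for $j\ll0$, and $C_\infty=\bigcap_{j\in\Z}C_j$ by Lemma~\ref{lemfields}(a). If all $C_j$ with $j\in\Z$ are nonempty, then they have a common element by Lemma~\ref{lemfields}(c).
\end{proof}

\begin{definition}
The largest $j$ with $C_j\neq\emptyset$ is the {\it depth} of $W$. The elements of this $C_j$ are the {\it centres} of $W$.
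\end{definition}

\section{Bounds for the density of zero sets}
The next proposition says that few digits lead to a small hull. It is the reason why our bounds do not depend on $p$. In its proof, a drop in rank forces a multiple root of a Wronskian. This device is also used by Guruswami and Kopparty \cite{GK}.

\begin{proposition}\label{propdigit}
Let $U\subseteq\Omega^J$ be defined over $L_0$, let $h\in\N$, and let $\varphi:\N\to\R_{\geq0}$ satisfy $\varphi(s)\geq2\varphi(s+1)$ for all $s$. Then
$$
\sum_n\varphi\big(\dim H_h(\alpha^nU)-\dim U\big)\leq\sum_{s_1,\dots,s_h\in\N}\varphi(s_1+\cdots+s_h),
$$
where $n$ runs over the integers in $[0,p^h)$ for which $H_h(\alpha^nU)$ is admissible.
\end{proposition}
\begin{proof}
The case $h=0$ is trivial. Suppose that $h=1$, and write $t$ for $n$. We identify subspaces defined over $L_0$ with subspaces of $L_0^J$.

By (\ref{eqx}), $x$ belongs to a $p$-basis of $L_0$. The partial derivative $D$ with respect to $x$ satisfies $Dx=1$, $D^p=0$ and $DL_1=0$. Let $A=\alpha^{-1}D\alpha\in L_0^J$, and let $\varepsilon$ be the indicator vector of $\{i\mid A_i=A_{i_0}\}$. Since $A_{i_1}-A_{i_0}=1/x$, no admissible subspace is stable under $\varepsilon$.

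Let $\tau$ be a variable with $D\tau=0$, and let $\nabla=D+\tau A$ act on $L_0(\tau)^J$. For a derivation $D$ and an element $B$ of a commutative $\F_p$-algebra, Jacobson's formula \cite[V.7]{J} gives the operator identity $(D+B)^p=D^p+B^p+D^{p-1}(B)$. The operator $D+A$ is conjugate to $D$ under multiplication by $\alpha$, so its $p$-th power is zero. Hence $D^{p-1}(A)=-A^p$, and
$$
\nabla^p=(\tau^p-\tau)A^p .
$$
Let $\widetilde U$ be the $L_0(\tau)$-span of all $\nabla^lu$ with $u\in U$ and $l\in\N$, and put $G=\dim\widetilde U-\dim U$. The space $\widetilde U$ is stable under $\nabla$, hence under $A^p$. It is then stable under $\varepsilon$, which is a polynomial in $A^p$ over $L_0$.

For $0\leq t<p$, let $U_t$ be the $L_0$-span of all $(D+tA)^lu$, and put $\sigma_t=\dim U_t-\dim U$. The space $H_1(\alpha^tU)$ is stable under $D$, and $D(\alpha^tu)=\alpha^t(D+tA)u$. Therefore
\begin{equation}\label{eqUt}
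H_1(\alpha^tU_t)=H_1(\alpha^tU),\qquad\sigma_t\leq\dim H_1(\alpha^tU)-\dim U .
\end{equation}
We claim that $\sigma_t<G$ if $H_1(\alpha^tU)$ is admissible. The module $\widetilde U\cap L_0[\tau]^J$ is free of rank $\dim\widetilde U$. Its image under $\tau\mapsto t$ is an $\varepsilon$-stable subspace of dimension $\leq\dim\widetilde U$ that contains $U_t$. If $\sigma_t\geq G$, this image equals $U_t$. Then $H_1(\alpha^tU)$ is $\varepsilon$-stable by (\ref{eqUt}) and Lemma~\ref{lemhull}(b). This proves the claim.

The span of $U,\nabla U,\dots,\nabla^lU$ grows strictly with $l$ until it reaches $\widetilde U$. So there are vectors $w_1,\dots,w_G$, linearly independent over $L_0(\tau)$ modulo the span of $U$, such that $w_s=\nabla^lu$ for some $u\in U$ and some $l\leq s$. The entries of $w_s$ are polynomials in $\tau$ of degree $\leq s$, and $w_s(t)\in U_t$.

Let $1\leq g\leq G$, and write the images of $w_1,\dots,w_g$ in a basis of $L_0^J/U$. The resulting matrix has a nonzero $g\times g$ minor, of degree at most $g(g+1)/2$. At $\tau=t$ the matrix has rank $\leq\sigma_t$, so the minor vanishes there to order at least $g-\sigma_t$. With the notation $s_+=\max(s,0)$, we get
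\begin{equation}\label{eqwronski}
\sum_{t=0}^{p-1}(g-\sigma_t)_+\leq\frac{g(g+1)}2=\sum_{s\in\N}(g-s)_+ .
\end{equation}
Put $\psi(s)=\varphi(s)$ for $s<G$ and $\psi(s)=0$ for $s\geq G$. Then
$$
\psi(s)=\sum_{g=1}^G\big(\psi(g-1)-2\psi(g)+\psi(g+1)\big)(g-s)_+ ,
$$
because both sides vanish for $s\geq G$ and have the same second differences. The coefficients are nonnegative by the hypothesis on $\varphi$. So (\ref{eqwronski}) gives
$$
\sum_t\psi(\sigma_t)\leq\sum_s\psi(s)\leq\sum_s\varphi(s).
$$
Since $\varphi$ is nonincreasing, the case $h=1$ follows from (\ref{eqUt}) and the claim.

For $h>1$, write $n=t+pn'$ with $0\leq t<p$, and put $U'=F^{-1}H_1(\alpha^tU)$. This space is defined over $L_0$, and Lemma~\ref{lemhull}(a) gives
$$
H_h(\alpha^nU)=FH_{h-1}(\alpha^{n'}U').
$$
If this hull is admissible, then so is $U'$. By induction, the terms with a given $t$ contribute at most $\varphi_1(\dim U'-\dim U)$, where
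$$
\varphi_1(s)=\sum_{s_2,\dots,s_h\in\N}\varphi(s+s_2+\cdots+s_h).
$$
As $\varphi_1(s)\geq2\varphi_1(s+1)$, the case $h=1$ applied to $\varphi_1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmdensity}]
In view of Example~\ref{exdense}, only the upper bound remains. Write $a$ as in Lemma~\ref{lemform}, and let $Z$ be the set of common zeroes of the $u_i$. It is periodic, so $Z\subseteq\ZZ_0(a)$. We prove the bound for $\ZZ(a)\setminus Z$.

If $n\in\ZZ(a)\setminus Z$, then the $y_i(n)$ are linearly dependent over $\Fb$. Let $I$ index a minimal dependent subfamily. Then $I$ is mixed, and $|I|=r+2$ with $0\leq r\leq d-2$. Fix $I$, take $J=I$, and let $\alpha,\beta\in\Omega^I$ be given by (\ref{eqnorm}). By (\ref{eqrel}), $H_\infty(\beta\alpha^n)$ is a hyperplane whose equation involves all coordinates. Such a hyperplane is connected.

Let $U=H_0(\beta)$, and let $n_0\in[0,p^h)$ be the residue of $n$. By Lemma~\ref{lemhull}, the space
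$$
H_h(\alpha^{n_0}U)=\alpha^{n_0-n}H_h(\beta\alpha^n)
$$
is admissible of dimension $\leq r+1$. Apply Proposition~\ref{propdigit} with $\varphi(s)=2^{r-s}$ for $s\leq r$ and $\varphi(s)=0$ for $s>r$. It shows that the number of possible $n_0$ is at most the coefficient of $z^r$ in $(1-2z)^{-1}(1-z)^{-h}$. We have $2^i\leq\binom{d+i-1}i$ for $i<d$. So this coefficient is at most that of $z^r$ in $(1-z)^{-h-d}$, which is
$$
\binom{h+d+r-1}r\leq\binom{h+2d-3}r .
$$
Summing over $I$, we find that $\ZZ(a)\setminus Z$ meets at most
$$
\sum_{r=0}^{d-2}\binom d{d-2-r}\binom{h+2d-3}r=\binom{h+3d-3}{d-2}
$$
residue classes modulo $p^h$.
\end{proof}

In particular, $\ZZ(a)\setminus Z$ contains no infinite progression. As $Z$ is periodic, it follows that
\begin{equation}\label{eqZ0}
\ZZ_0(a)=\{n\in\Z\mid u_1(n)=\cdots=u_{d'}(n)=0\}.
\end{equation}

\section{Trees producing zero sets}\label{sectrees}
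We keep $I\subseteq J$ and $\alpha$ as in Section~\ref{sechulls}. We also fix $\beta\in(\Omega^\times)^J$ and $e\in\N$, and we put $m=\lfloor|J|/|I|\rfloor$. Call an integer $n$ {\it good} if $H_\infty(\beta\alpha^n)$ is admissible and has at most $m$ components.

\begin{definition}
A {\it pattern} of order $r$ consists of numbers $c_0,\dots,c_r\in\Q$ and subspaces $V_0,\dots,V_r\subseteq\Omega^J$ defined over $\Fb$, such that $\beta\alpha^{c_0}\in V_0$, and $v(c_i)=e$ and $\alpha^{c_i}\in V_i$ for $1\leq i\leq r$. It {\it produces} the integer $n$ with exponents $(k_1,\dots,k_r)\in\N^r$ if
$$
n=c_0+\sum_{i=1}^rc_ip^{k_i}\qquad\text{and}\qquad V_0\prod_{i=1}^rF^{k_i}V_i\subseteq H_\infty(\beta\alpha^n).
$$
\end{definition}

The goal of this section is the following result.

\begin{proposition}\label{proppattern}
There is a set of at most $(6/5)^e\,6^{2|J|-3}$ patterns of order $\leq|I|-2$ such that every good integer is produced by one of them.
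\end{proposition}

The patterns will come from trees, which we define without reference to $n$.

\begin{definition}
{\it Trees} are built by the two rules below. Each tree $T$ has an admissible subspace $W(T)$ and a {\it size} $|T|$, and it is either {\it marked} or {\it unmarked}. The depth and the centres of $T$ are those of $W(T)$.
\begin{enumerate}
\item Each integer $n_0\in[0,p^e)$ for which $W=\alpha^{-n_0}H_e(\beta\alpha^{n_0})$ is admissible is a marked tree, with subspace $W$ and size $\dim W$.
\item Let $j\in\Z$ and $l\geq0$. Let $T_1,\dots,T_l$ be an unordered list of trees of depth $j$, at most one of them marked. Let $W=W(T_1)\cdots W(T_l)$, and let $c^*$ be the sum of a centre of each $T_i$. For $l=0$ this means $W=\Omega\cdot1$ and $c^*=0$. Let $c\in\Q$ satisfy $c\equiv c^*\bmod p^j$, and $v(c)=j$ if $l=0$. Suppose that
\begin{equation}\label{eqstep}
W'=\alpha^{-c}H_{j+1}(\alpha^cW)
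\end{equation}
is admissible. Then $(j;T_1,\dots,T_l;c\bmod p^{j+1})$ is a tree with subspace $W'$ and {\it children} $T_i$. It is marked if one of its children is. Its size is $\dim W'$ if $l=0$, and otherwise
$$
|T_1|+\cdots+|T_l|+\dim W'-\dim W .
$$
\end{enumerate}
\end{definition}

The class of $c^*$ modulo $p^j$ does not depend on the chosen centres, by Lemma~\ref{lemcentre}. The space $W'$ depends only on $c$ modulo $p^{j+1}$, by Lemma~\ref{lemhull}(a). Since $W\subseteq W'$, we have $\beta\in W(T)$ for marked $T$ and $1\in W(T)$ for unmarked $T$.

The map $F$ acts bijectively on unmarked trees by
$$
F(j;T_1,\dots,T_l;c)=(j+1;FT_1,\dots,FT_l;pc).
$$
We have $W(FT)=FW(T)$. So $F$ preserves the size, adds $1$ to the depth and multiplies the centres by $p$. We call an orbit of the group generated by $F$ a {\it shape}. A shape of finite depth has exactly one member of each depth $j\in\Z$.

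\begin{lemma}\label{lemcount}
For $s\in\N$, there are at most $(6/5)^e6^s$ pairs consisting of a marked tree and a finite multiset of shapes with total size $\leq s$.
\end{lemma}
\begin{proof}
Fix $j$ and $T_1,\dots,T_l$ in rule (2). The space $U=F^{-j}(\alpha^{c^*}W)$ is defined over $L_0$. The classes $c$ are represented by $c^*+tp^j$ with $0\leq t<p$, and $F^{-j}(\alpha^cW')=H_1(\alpha^tU)$. We claim that the sum over the allowed classes satisfies
\begin{equation}\label{eqlocal}
\sum_c6^{-(\dim W'-\dim W)}\leq
\begin{cases}
1/5&\text{if }l=0,\\
8/15&\text{if }l=1,\\
6/5&\text{if }l\geq2.
\end{cases}
\end{equation}
Proposition~\ref{propdigit} with $h=1$ and $\varphi(s)=6^{-s}$ gives the bound $6/5$ in all cases. If $l=0$, the excluded digit $t=0$ gives the admissible space $\Omega\cdot1$ and accounts for $1$ of this bound. If $l=1$, then $\dim W'>\dim W$ for all $c$, because $W$ has depth $j$. We may then replace $\varphi(0)$ by $1/3$, which gives $1/3+1/5=8/15$.

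Let $\Phi_h$ be the sum of $6^{-|T|}$ over all shapes with at most $h$ generations, so that $\Phi_0=0$. Each shape has one member with $j=0$. This member is determined by the shapes of its children and by $c$. So (\ref{eqlocal}) gives
$$
\Phi_{h+1}\leq\frac16\cdot\frac15+\frac8{15}\Phi_h+\frac65\sum_{l\geq2}\Phi_h^l .
$$
If $\Phi_h\leq1/7$, the right side is at most $\frac1{30}+\frac8{105}+\frac1{35}=\frac{29}{210}<\frac17$. Hence the sum of $6^{-|T|}$ over all shapes is at most $1/7$.

Let $\Psi_h$ be the sum of $6^{-|T|}$ over all marked trees with at most $h$ generations. Proposition~\ref{propdigit}, applied to $H_0(\beta)$ with $e$ digits, shows that rule (1) contributes at most $\frac16(6/5)^e$. A marked tree from rule (2) is determined by its marked child, which fixes $j$, by the shapes of its other children, and by $c$. Therefore
$$
\Psi_{h+1}\leq\frac16\Big(\frac65\Big)^e+\Big(\frac8{15}+\frac65\sum_{l\geq1}7^{-l}\Big)\Psi_h=\frac16\Big(\frac65\Big)^e+\frac{11}{15}\Psi_h .
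$$
It follows that $\Psi_h\leq\frac58(6/5)^e$ for all $h$.

Give each pair the weight $6^{-s'}$, where $s'$ is its total size. The sum of all weights is at most $\frac58(6/5)^e\sum_{r\geq0}7^{-r}<(6/5)^e$. The lemma follows.
\end{proof}

\begin{lemma}\label{lemforest}
Let $n$ be good. There are a marked tree $T_0$ and unmarked trees $T_1,\dots,T_r$, all of infinite depth, with centres $b_0,\dots,b_r$, such that
$$
n=b_0+\cdots+b_r,\qquad\alpha^nW(T_0)\cdots W(T_r)\subseteq H_\infty(\beta\alpha^n),
$$
$v(b_i)\geq e$ for $i\geq1$, $r\leq|I|-2$, and $\sum_i|T_i|\leq2|J|-3$.
\end{lemma}
\begin{proof}
Put $H=H_\infty(\beta\alpha^n)$. We modify step by step a list that consists of a marked tree $T_0$ and unmarked trees $T_1,\dots,T_r$. Write $W_i=W(T_i)$, and let $b_i$ be a centre of $T_i$. Each step is one use of rule (2). Let $\Lambda$ be the number of steps with $l=0$ made so far, so that $r\leq\Lambda$. We maintain the following conditions:
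\begin{enumerate}
\letters
\item $\alpha^nW_0\cdots W_r\subseteq H$;
\item all depths are $\geq e$, $b_0\equiv n\bmod p^e$, and $b_i\equiv0\bmod p^e$ for $i\geq1$;
\item $\Lambda\leq\sum_{i=0}^r(\dim W_i|_I-1)$;
\item $\sum_{i=0}^r|T_i|\leq\sum_{i=0}^r\dim W_i+m(\Lambda-r)$.
\end{enumerate}
We start with $r=0$ and the tree of rule (1) given by the residue of $n$ modulo $p^e$. Then $\alpha^nW_0=H_e(\beta\alpha^n)$. This space is admissible because $H$ is, and (a)--(d) hold.

\smallskip
{\bf Consequences of (a).} The product in (a) contains $\beta\alpha^n$, so its hull over $\Fb$ is $H$. Let $W$ be the product of the $W_i$ over a nonempty set $S$ of indices. By Lemma~\ref{lemhull}(b), $W$ is admissible and $\dim\St(W)\leq\dim\St(H)\leq m$. This holds for every $S$, so repeated use of Theorem~\ref{thmkneser} in $\Omega^I$ and in $\Omega^J$ gives
\begin{align}
\sum_{i\in S}(\dim W_i|_I-1)&\leq\dim W|_I-1,\label{eqK1}\\
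\sum_{i\in S}\dim W_i&\leq\dim W+m(|S|-1).\label{eqK2}
\end{align}
Since $H|_I$ is connected, we have $\dim H|_I\leq|I|-1$ and $\dim H\leq|J|-1$. Taking $S=\{0,\dots,r\}$, we deduce from (c) and (d) that
\begin{equation}\label{eqsize}
\Lambda\leq|I|-2,\qquad\sum_i|T_i|\leq|J|-1+m(|I|-2)\leq2|J|-3 .
\end{equation}

\smallskip
{\bf The step.} Let $\delta=n-b_0-\cdots-b_r$, and let $j$ be the minimum of $v(\delta)$ and the depths of the $T_i$. By (b) we have $j\geq e$. If $j=\infty$, then we are done. Otherwise, let $S$ be the set of all $i$ for which $T_i$ has depth $j$, and let $l=|S|$. The set $S$ may be empty. Put
$$
W=\prod_{i\in S}W_i,\qquad c=\delta+\sum_{i\in S}b_i,\qquad V=\prod_{i\notin S}\alpha^{b_i}W_i .
$$
Then $c\equiv\sum_{i\in S}b_i\bmod p^j$, and $v(c)=j$ if $l=0$. Define $W'$ by (\ref{eqstep}). The space $V$ is defined over $L_{j+1}$, so Lemma~\ref{lemhull}(a) gives
$$
\alpha^nW'\prod_{i\notin S}W_i=H_{j+1}(\alpha^cW)V=H_{j+1}(\alpha^nW_0\cdots W_r)\subseteq H .
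$$
This product contains $\beta\alpha^n$, so $W'$ is admissible as before. Rule (2) therefore yields a tree with subspace $W'$ and children $T_i$, $i\in S$. We remove the children from the list and insert the new tree. Condition (a) has just been checked.

The new tree has depth $\geq j+1$, and its centres are congruent to $c$ modulo $p^{j+1}$. As $v(\delta)\geq e$, condition (b) is preserved.

If $l=0$, then $\Lambda$ and $r$ increase by $1$. We have $x^c\notin L_{j+1}$ by (\ref{eqx}) and Lemma~\ref{lemfields}(b), so $\dim W'|_I\geq2$. This gives (c). Both sides of (d) increase by $\dim W'$.

If $l\geq1$, then $\Lambda$ is unchanged and $r$ decreases by $l-1$. Condition (c) follows from (\ref{eqK1}) and $W\subseteq W'$. The left side of (d) increases by $\dim W'-\dim W$. The right side increases by $\dim W'-\sum_{i\in S}\dim W_i+m(l-1)$, which is at least as much by (\ref{eqK2}).

\smallskip
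{\bf Termination.} The total size never decreases, and it increases at each step with $l\leq1$. By (\ref{eqsize}) there are only finitely many such steps. Every other step decreases $r$. So we reach $j=\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proppattern}]
Let $n$ be good, and take trees as in Lemma~\ref{lemforest}. Any unmarked tree with centre $0$ can be dropped, because its subspace contains $1$. For each remaining $i\geq1$, put $k_i=v(b_i)-e\in\N$ and $T_i'=F^{-k_i}T_i$. Then $T_i'$ is the only member of its shape whose centre has valuation $e$. Put $T_0'=T_0$.

For $i\geq0$, let $c_i$ be the centre of $T_i'$ and let $V_i=\alpha^{c_i}W(T_i')$. This is a pattern, and it produces $n$ with the exponents $k_i$, since
$$
V_0\prod_{i\geq1}F^{k_i}V_i=\alpha^n\prod_{i\geq0}W(T_i).
$$
Up to the numbering of the indices $i\geq1$, the pattern depends only on $T_0$ and on the multiset of shapes of the other trees. Now apply Lemma~\ref{lemcount} with $s=2|J|-3$.
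\end{proof}

\section{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thmmain}]
Write $a$ as in Lemma~\ref{lemform}. The assertions about $\ZZ_0(a)$ follow from (\ref{eqZ0}). For each pair $I\subseteq J\subseteq\{1,\dots,d'\}$ with $I$ mixed, let $\alpha,\beta\in\Omega^J$ be given by (\ref{eqnorm}), and fix a set of patterns as in Proposition~\ref{proppattern}. Since $(6/5)^e\leq2^e<2d$, the total number of these patterns is at most
$$
\frac{2d}{216}\sum_J2^{|J|}36^{|J|}\leq\frac d{108}\,73^d\leq74^d .
$$

We first assign a pattern to each $n\in\ZZ(a)\setminus\ZZ_0(a)$. Let $J=\{i\mid u_i(n)\neq0\}$, which is nonempty by (\ref{eqZ0}). Let $H^*\subseteq\Omega^J$ be the hull over $\Fb$ of the vector $(y_i(n))_{i\in J}$, and let $I_1,\dots,I_s$ be its components. The linear form with coefficients $u_i(n)$ vanishes on $H^*$, and $H^*$ is stable under the indicator vector of each $I_l$. Hence
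\begin{equation}\label{eqsub}
\sum_{i\in I_l}u_i(n)y_i(n)=0\qquad(1\leq l\leq s).
\end{equation}
In particular, every $I_l$ is mixed. Let $I$ be a smallest component, so that $s\leq|J|/|I|$. Let $\alpha,\beta$ belong to the pair $(I,J)$, and put $H=H_\infty(\beta\alpha^n)$. By Lemma~\ref{lemhull}(b) and (\ref{eqnorm}), we have $H|_I=F^{-\kappa}(H^*|_I)$, and $H|_{I_l}=H^*|_{I_l}$ for $I_l\neq I$. These spaces are connected, so each element of $\St(H)$ is constant on each $I_l$. Thus $H$ is admissible and has at most $s$ components. So $n$ is good, and we assign to it one of the patterns for $(I,J)$ that produces it, together with the exponents.

Now fix a pair $(I,J)$ and one of its patterns $(c_i,V_i)_{0\leq i\leq r}$ that has been assigned to some zero. Each $V_i$ is defined over a finite field, $v(c_i)=e$ for $i\geq1$, and $p\nmid M$. So there is a positive integer $\nu$ with
$$
F^\nu V_i=V_i\qquad\text{and}\qquad(p^\nu-1)c_i\in Mp^e\Z\qquad(1\leq i\leq r).
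$$
Let $P\subseteq\N^r$ be the union of the residue classes modulo $\nu$ of the exponents of all zeroes to which this pattern was assigned. Put
$$
S=\{c_0+c_1p^{k_1}+\cdots+c_rp^{k_r}\mid(k_1,\dots,k_r)\in P\}.
$$
These sets $S$ cover $\ZZ(a)\setminus\ZZ_0(a)$, and $r\leq|I|-2\leq d-2$. It remains to show that $S\subseteq\ZZ(a)$.

Let $n'=c_0+\sum c_ip^{k_i'}$ with $(k_i')\in P$. There is a zero $n$ with this pattern and with exponents $k_i\equiv k_i'\bmod\nu$. Then $n'-n\in Mp^e\Z$. So $n'$ is an integer, and $u_i(n')=u_i(n)$ for all $i$. Moreover,
$$
\beta\alpha^{n'}=\beta\alpha^{c_0}\prod_{i=1}^rF^{k_i'}(\alpha^{c_i})\in V_0\prod_{i=1}^rF^{k_i}V_i\subseteq H_\infty(\beta\alpha^n).
$$
Thus every $\Fb$-linear relation between the coordinates of $\beta\alpha^n$ also holds for $\beta\alpha^{n'}$. By (\ref{eqnorm}) and (\ref{eqrel}), the equations (\ref{eqsub}) remain true with $y_i(n')$ in place of $y_i(n)$. Adding them gives $a(n')=0$.
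\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmu}]
A sequence of order $1$ has no zeroes. For higher order, if $\ZZ(a)$ is finite, then $\ZZ_0(a)$ is empty and all families in Theorem~\ref{thmmain} have order $0$. This gives the upper bound. The lower bound follows from Proposition~\ref{proplower}, because $K$ contains a copy of $\F_p(x)$.
\end{proof}

\section{Open problems}
{\bf The base of the exponential.} Theorem~\ref{thmmu} determines $\log\mu_K(d)$ up to an absolute constant factor, but we have not determined the best base. The number $74$ comes from convenient choices in Lemma~\ref{lemcount}, and we know of no construction with a base larger than $2$. Is $\mu_K(d)=2^{d+o(d)}$ for every field $K$ of characteristic $p$ that is not algebraic over $\F_p$?

{\bf Small primes.} Example~\ref{exdense} needs $d$ distinct elements of $\F_p$. What is the best coefficient of $(\log_pN)^{d-2}$ in Theorem~\ref{thmdensity} when $p$ is fixed and $d>p$?

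\begin{thebibliography}{99}
\bibitem{AB} B.~Adamczewski, J.~P.~Bell, {\it On vanishing coefficients of algebraic power series over fields of positive characteristic}, Invent. Math. {\bf 187} (2012), 343--393.
\bibitem{AV} F.~Amoroso, E.~Viada, {\it On the zeros of linear recurrence sequences}, Acta Arith. {\bf 147} (2011), 387--396.
\bibitem{CGSZ} P.~Corvaja, D.~Ghioca, T.~Scanlon, U.~Zannier, {\it The dynamical Mordell-Lang conjecture for endomorphisms of semiabelian varieties defined over fields of positive characteristic}, J. Inst. Math. Jussieu {\bf 20} (2021), 669--698.
\bibitem{D} H.~Derksen, {\it A Skolem-Mahler-Lech theorem in positive characteristic and finite automata}, Invent. Math. {\bf 168} (2007), 175--224. Numbering as in arXiv:math/0510583.
\bibitem{DM1} H.~Derksen, D.~Masser, {\it Linear equations over multiplicative groups, recurrences, and mixing I}, Proc. London Math. Soc. {\bf 104} (2012), 1045--1083.
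\bibitem{DM2} H.~Derksen, D.~Masser, {\it Linear equations over multiplicative groups, recurrences, and mixing II}, Indag. Math. {\bf 26} (2015), 113--136.
\bibitem{DS} R.~Dong, D.~Shafrir, {\it Skolem-Mahler-Lech in rings of positive characteristic: a shorter proof and a multi-dimensional generalization}, arXiv:2609.03127.
\bibitem{GK} V.~Guruswami, S.~Kopparty, {\it Explicit subspace designs}, Combinatorica {\bf 36} (2016), 161--185.
\bibitem{J} N.~Jacobson, {\it Lie Algebras}, Interscience, New York, 1962.
\bibitem{KP1} P.~Koymans, C.~Pagano, {\it On the equation $x+y=1$ in finitely generated groups in positive characteristic}, arXiv:1610.08377.
\bibitem{KP2} P.~Koymans, C.~Pagano, {\it Unit equations and Fermat surfaces in positive characteristic}, arXiv:1806.01614.
\bibitem{Masser} D.~Masser, {\it Mixing and linear equations over groups in positive characteristic}, Israel J. Math. {\bf 142} (2004), 189--204.
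\bibitem{MZ} D.~Mirandola, G.~Z\'emor, {\it Critical pairs for the product Singleton bound}, IEEE Trans. Inform. Theory {\bf 61} (2015), 4928--4937. Numbering as in arXiv:1501.06419.
\bibitem{MS} R.~Moosa, T.~Scanlon, {\it $F$-structures and integral points on semiabelian varieties over finite fields}, Amer. J. Math. {\bf 126} (2004), 473--522.
\bibitem{Schmidt} W.~M.~Schmidt, {\it The zero multiplicity of linear recurrence sequences}, Acta Math. {\bf 182} (1999), 243--282.
\bibitem{V} J.~F.~Voloch, {\it The equation $ax+by=1$ in characteristic $p$}, J. Number Theory {\bf 73} (1998), 195--200.
\end{thebibliography}
\end{document}
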